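\documentclass[reqno]{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\R}{{\mathscr R}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\gin}{g^{\rm in}}
\newcommand{\gout}{g^{\rm out}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Tetrahedron Equation and a Quantum Riemann Problem]
{Tetrahedron Equation and Exact Solution of a Quantum Riemann Problem in $\boldsymbol{2+1}$ Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

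\begin{center}{\bf Abstract}\end{center}
\vspace{0.2cm}
The oscillator solution of the tetrahedron equation defines a local unitary
time evolution of interacting bosons on a two-dimensional lattice.
We solve the collision of two beams in this system for every $0<q<1$.
For an arbitrary state of the beams, the number of transmitted particles
equals the size of the positive part of a conserved $U_q(gl_n)$ highest weight,
up to an error of order $\log n$.
For thermal beams this yields the hydrodynamic limit in explicit form.
The limit does not depend on $q$ and is not in local Gibbs equilibrium.
Its front has Tracy--Widom fluctuations.

\section{Introduction}\label{sec:intro}

The tetrahedron equation \cite{Z} is the basic integrability condition in three
dimensions (3d). Its $q$-oscillator solution $\R$ \cite{KV,BS} is
best understood through its 2d reductions.
Taking a trace in one direction gives quantum $R$ matrices of type $A$ \cite{BS}.
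Kuniba and Sergeev \cite{KS} found boundary vectors that give those for
the spin representations of $B^{(1)}_n$, $D^{(1)}_n$ and $D^{(2)}_{n+1}$.
Such results show that a 3d model carries large quantum group symmetries.
They leave open what the model does when all three directions are large.

For $0<q<1$ the operator $\R$ is unitary, and this becomes a question about dynamics.
The cubic lattice, read along its main diagonal, is a quantum circuit in two space
dimensions, known as the evolution on the kagome lattice \cite{S1}.
Three kinds of bosons move in three directions and react by $1+3\leftrightarrow2$,
which is a quantized three-wave interaction \cite{S2}.
Work on this system has concentrated on integrals of motion and, most recently, on
spectral equations for the evolution operator \cite{S3,S4}.
We know of no earlier exact result on its large scale dynamics for $q>0$.

In one space dimension, the standard test of integrable dynamics is the Riemann problem,
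in which two different homogeneous states are joined \cite{CDY,BCDF}.
Tracy--Widom fluctuations have been derived there for free fermions and for the
folded XXZ chain \cite{FS}, but they are not expected at the front of the
generic XXZ domain wall \cite{CDV,Kr}.

In this paper we solve a two-dimensional Riemann problem for the evolution by $\R$.
One sector of the plane is filled with particles of type 1, another with particles of type 3,
and the two beams collide.
Let $N_1'$ be the number of particles of type 1 that leave a space-time box of
size $\ell\times m\times n$. The box conserves a highest weight $\kappa$ of $U_q(gl_n)$.
Write $|\kappa^+|$ for the sum of its positive entries.
The key result (Theorem \ref{th:key}) is that, for every state of the beams,
\begin{equation}\label{intro}
N_1'\ge|\kappa^+|,\qquad
\E\,q^{-2(N_1'-|\kappa^+|)}\le\frac{n+1}{(q^2;q^2)_\infty}.
\end{equation}
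Thus $\ell mn$ interacting quantum gates produce a count which is fixed, up to a logarithm,
by the initial distribution of $\kappa$.
For thermal beams that distribution is determinantal.
For beams prepared in a boundary vector of \cite{KS} it is given by Macdonald polynomials.
Our main result (Theorem \ref{th:main}) concerns thermal beams.
It gives the limiting densities of the three species in terms of five angles,
shows that they violate the Gibbs equation of state, and
identifies the fluctuations at the front with the Airy point process.

At $q=0$ the operator $\R$ permutes basis vectors and is a local rule of the
Robinson--Schensted--Knuth correspondence; see \cite{P}.
Schur polynomials have also been obtained from the tetrahedron equation in \cite{IMO}.
For $q>0$ there is no such bijection, and different histories interfere (Example \ref{ex}).
The new step is \eqref{intro}. Once it is known, we can use the work of
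Borodin--Kuan \cite{BK}, Borodin--Bufetov--Olshanski \cite{BBO} and Bufetov--Gorin \cite{BG}
on characters of $U(\infty)$.
Our method needs the type 2 particles to be absent at the start.
We do not treat general initial data or time correlations in equilibrium.

The paper is organized as follows.
Section \ref{sec:scheme} defines the evolution and the collision.
Section \ref{sec:minor} expresses the box through quantum minors, and
Section \ref{sec:sym} describes its symmetry.
Section \ref{sec:key} proves \eqref{intro}.
Section \ref{sec:states} finds the distribution of $\kappa$ in two special states.
Section \ref{sec:main} states and proves the main theorem.
Appendix \ref{sec:app} contains the steepest descent analysis.

\section{Tetrahedron equation and time evolution: General scheme}\label{sec:scheme}

Fix $0<q<1$. We write $[n]=\{1,\dots,n\}$, $t_+=\max(t,0)$ and
$(z;q)_\infty=\prod_{i\ge0}(1-zq^i)$.
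Let $F$ be the Hilbert space with orthonormal basis $|r\rangle$, $r\ge0$, and set
\[
\ba^+|r\rangle=\sqrt{1-q^{2r+2}}\,|r+1\rangle,\qquad \ba^-=(\ba^+)^*,\qquad \bk|r\rangle=q^r|r\rangle .
\]
Our $q$ and $\bk$ are $p$ and $p^{-1/2}\bk$ of \cite{KS}.
By \cite[Theorem 3.1 and Appendix A]{KS}, there is a unitary involution $\R$ on
$F\otimes F\otimes F$ which fixes the vacuum, commutes with $\bk_1\bk_2$ and $\bk_2\bk_3$, and satisfies
\begin{equation}\label{map}
\begin{aligned}
\R\,\bk_2\ba_1^\pm\,\R&=\bk_3\ba_1^\pm+\bk_1\ba_2^\pm\ba_3^\mp,\\
\R\,\ba_2^\pm\,\R&=\ba_1^\pm\ba_3^\pm-q\,\bk_1\bk_3\ba_2^\pm,\\
\R\,\bk_2\ba_3^\pm\,\R&=\bk_1\ba_3^\pm+\bk_3\ba_1^\mp\ba_2^\pm .
\end{aligned}
\end{equation}
In particular $\R$ fixes $|r,0,0\rangle$ and $|0,0,r\rangle$.

Attach a copy of $F$ to every line of $\Z^3=\{(i,j,k)\}$ parallel to an axis.
Lines of type 1 are labeled by $(i,k)$, lines of type 2 by $(i,j)$, and lines of type 3 by $(j,k)$.
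Let $\R_{ijk}$ be $\R$ acting on the three lines through $(i,j,k)$.
At time $t$ we apply all the $\R_{ijk}$ with $i+j+k=t$. They act on disjoint triples of lines.
Projected along $(1,1,1)$, this is a local, translation invariant unitary evolution on a planar lattice.

Call a line \emph{thermal with fugacity} $x\in[0,1)$ if its density matrix is
$(1-x)\sum_rx^r|r\rangle\langle r|$.
The product state in which the lines of type $a$ have fugacity $x_a$ is stationary if $x_2=x_1x_3$.
These are the Gibbs states for the two conserved particle numbers.
Their densities $\rho_a=x_a/(1-x_a)$ obey the equation of state
\begin{equation}\label{eos}
\rho_2(1+\rho_1+\rho_3)=\rho_1\rho_3 .
\end{equation}

We consider the following initial condition at time $0$.
Only the lines of type 1 with $i,k\ge1$ and the lines of type 3 with $j,k\ge1$ are occupied.
In the plane these two \emph{beams} fill two disjoint sectors of angle $\pi/3$.
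The gates outside the octant $i,j,k\ge1$ then act trivially.

Take a box $[\ell]\times[m]\times[n]$ in the octant.
Let $\mathcal H$ be the tensor product of the Fock spaces of the lines that meet it,
and let $N_a$ be the total number of particles of type $a$ in $\mathcal H$.
The evolution through the box is the unitary operator
\[
\R_\square=\prod_{(i,j,k)\in[\ell]\times[m]\times[n]}\R_{ijk},
\]
in which gates with smaller $i+j+k$ act first.
It commutes with $N_1+N_2$ and $N_2+N_3$, whose joint eigenspaces are finite dimensional.
The incoming state is supported on $\mathcal H_0=\ker N_2$.
We write $N_a'=N'_a(\ell,m,n)$ for the value of $N_a$ measured after $\R_\square$.
The mean occupation number of any edge is a second difference of $\E N_a'$ in the sides of the box.

\section{Oscillators and quantum minors}\label{sec:minor}

Put $h=\ell+m+n$. Let $G^{(p)}$ be the $h\times h$ identity matrix with the block
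\[
G=\begin{pmatrix}\ba^-&-q\bk\\ \bk&\ba^+\end{pmatrix}
\]
inserted in rows and columns $p,p+1$.
A \emph{network} $g$ is a product of such matrices, each acting on its own Fock space.
Its entries satisfy the relations of the quantized function algebra of $SU(h)$.
For $A=\{a_1<\dots<a_r\}$ and $B=\{b_1<\dots<b_r\}$, the quantum minor is
\[
\xi^A_B(g)=\sum_{w\in\mathfrak S_r}(-q)^{{\rm inv}(w)}g_{a_{w(1)}b_1}\cdots g_{a_{w(r)}b_r}.
\]
Let $\|A\|$ be the sum of the elements of $A$.
Set $\epsilon(A;B)=0$ if $A\cap B\ne\emptyset$, and otherwise
$\epsilon(A;B)=(-q)^{\#\{(a,b)\in A\times B\,:\,a>b\}}$.
We use the following standard identities \cite{NYM}.
Minors are multiplicative: $\xi^A_B(gg')=\sum_C\xi^A_C(g)\xi^C_B(g')$.
They have the Laplace expansions
\begin{align}
\epsilon(B_1;B_2)\,\xi^A_{B_1\cup B_2}&=\sum_{A_1\sqcup A_2=A}\epsilon(A_1;A_2)\,\xi^{A_1}_{B_1}\xi^{A_2}_{B_2},\label{lap1}\\
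\epsilon(A_1;A_2)\,\xi^{A_1\cup A_2}_B&=\sum_{B_1\sqcup B_2=B}\epsilon(B_1;B_2)\,\xi^{A_1}_{B_1}\xi^{A_2}_{B_2},\label{lap2}
\end{align}
and they satisfy the orthogonality relations
\begin{align}
\sum_A(\xi^A_B)^*\xi^A_{B'}&=\delta_{BB'},\label{or1}\\
\sum_Bq^{2\|A\|-2\|B\|}(\xi^A_B)^*\xi^{A'}_B&=\delta_{AA'},\label{or2}\\
\sum_Aq^{2\|A\|-2\|B\|}\xi^A_B(\xi^A_{B'})^*&=\delta_{BB'}.\label{or3}
\end{align}
The last three can also be checked on $G$, since they are preserved by products.

Picture a network as $h$ strands running through the positions $1,\dots,h$, with $G^{(p)}$ a crossing
of the strands at $p$ and $p+1$.
Then $\xi^A_B(g)$ is the amplitude for fermions that enter at the positions $B$ to leave at the positions $A$.
A crossing that holds no fermion, or two, has amplitude $1$.
A single fermion follows its strand upward with amplitude $\bk$, or downward with amplitude $-q\bk$.
It changes strands with amplitude $\ba^-$ at the lower position and $\ba^+$ at the upper one.
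This is the 3d $L$ operator of \cite{BS,KS} in a unitary gauge.
The relations \eqref{map} amount to
\begin{equation}\label{local}
\R\;G_1^{(p)}G_2^{(p+1)}G_3^{(p)}=G_3^{(p+1)}G_2^{(p)}G_1^{(p+1)}\;\R ,
\end{equation}
where the subscript names the Fock space \cite{KV,KO}.

Now take one strand for each coordinate plane of the box.
The planes $j=1,\dots,m$ enter at the positions $1,\dots,m$.
The plane $k=n+1-s$ enters at $m+s$ for $s\in[n]$, and we call it \emph{strand $s$}.
The planes $i=1,\dots,\ell$ enter at $m+n+1,\dots,h$.
Two planes from different families meet in a line, whose Fock space we place at their crossing.
Strands of the same family do not cross.

The three families can be reversed in two ways.
In $\gin=g_1g_2g_3$, the $j$-strands first cross the $k$-strands ($g_3$),
then cross the $i$-strands ($g_2$), and finally the $k$-strands cross the $i$-strands ($g_1$).
In $\gout=g_3'g_2'g_1'$, the same three blocks of crossings occur in the opposite order.
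In both cases the $i$-strands leave at $[\ell]$, the strand $s$ at $\ell+s$, and the $j$-strands at $\ell+n+[m]$.

\begin{proposition}\label{pr:box}
For all $A,B$ we have $\R_\square\,\xi^A_B(\gin)=\xi^A_B(\gout)\,\R_\square$. Moreover
\begin{equation}\label{probe}
\R_\square^{-1}\,q^{2N_2}\,\R_\square=\sum_{A\cap[\ell]=\emptyset}\xi^A_{[m]}(\gin)^*\,\xi^A_{[m]}(\gin).
\end{equation}
\end{proposition}

\begin{proof}
The diagrams between $\gin$ and $\gout$ correspond to the plane partitions in the box,
$\gin$ to the empty one and $\gout$ to the full one.
Adding the cube $(i,j,k)$ replaces the left pattern of \eqref{local} on the strands $i,j,k$ by the right one.
Adding the cubes in order of time gives $\R_\square\gin=\gout\R_\square$, hence the first claim.

It remains to evaluate the right side of \eqref{probe} with $\gout$ in place of $\gin$.
Fermions entering at $[m]$ are not touched by $g_1'$, and $g_3'$ does not act on the positions $[\ell]$.
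So $g_2'$ must carry them from $[m]$ to $\ell+[m]$.
This forces an upward step at each of its $\ell m$ crossings, with total amplitude $q^{N_2}$.
The sum over $A$ for the remaining factor $g_3'$ is $1$ by \eqref{or1}.
\end{proof}

In words, $q^{2N_2'}$ is the probability that a probe of $m$ fermions, sent in on the $j$-strands,
leaves all the $i$-strands empty.

\section{Quantum group symmetry of the box}\label{sec:sym}

For $g=\gin$ or $\gout$, and for $S,S'\subset[n]$ of equal size, define
\begin{equation}\label{tau}
\tau_{S'S}=q^{-N_2-N_3}\,\xi^{(\ell+S')\cup(\ell+n+[m])}_{[m]\cup(m+S)}(g).
\end{equation}
Here the $j$-strands enter and leave full, and the $i$-strands enter and leave empty.
By conservation of fermions, the same holds for the block of type 2 in either network.
That block therefore contributes $q^{N_2}$.
Hence $\tau$ acts trivially on the lines of type 2.
It is a matrix product of $\ell+m$ factors, one for each $i$-strand or $j$-strand crossing the $n$ strands $s$.
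Each factor preserves its own particle number, and $\tau_{\emptyset\emptyset}=1$.

Write $\tau_{ab}$ for $\tau_{\{a\}\{b\}}$.
The rules of Section \ref{sec:minor} show that every factor is upper triangular, with entries
\begin{equation}\label{one}
\begin{array}{lll}
\tau_{ss}=\bk_s,&\tau_{s,s+1}=\ba_s^+\ba_{s+1}^-&\text{for an $i$-strand},\\[1mm]
\tau_{ss}=\bk_s^{-1},&\tau_{s,s+1}=\ba_s^-\ba_{s+1}^+(\bk_s\bk_{s+1})^{-1}&\text{for a $j$-strand}.
\end{array}
\end{equation}
The subscript $s$ refers to the crossing with the strand $s$.
For the whole product, $\tau_{ss}=q^{w_s}$, where $w_s$ is the number of particles of type 1
minus the number of type 3 in the plane $k=n+1-s$. Set
\[
E_s=\frac{q^{1/2}}{1-q^2}\,\tau_{s,s+1}(\tau_{ss}\tau_{s+1,s+1})^{-1/2},\qquad F_s=E_s^*.
\]
For a single $i$-strand, $E_s$ moves a particle from $s+1$ to $s$ with amplitude
$\sqrt{[r_s+1]_q[r_{s+1}]_q}$. Here $r_s$ are the occupation numbers and $[r]_q=(q^r-q^{-r})/(q-q^{-1})$.
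This is the sum of the symmetric tensor representations of $U_q(gl_n)$ in an orthonormal basis.
A single $j$-strand gives the dual representations. Multiplying two triangular matrices gives the coproduct
\begin{equation}\label{cop}
\Delta(E_s)=q^{(w_s-w_{s+1})/2}\otimes E_s+E_s\otimes q^{-(w_s-w_{s+1})/2}.
\end{equation}

Thus $\gin$ and $\gout$ define two unitary representations of $U_q(gl_n)$ on $\mathcal H$.
Both commute with $N_1,N_2,N_3$, and $\R_\square$ intertwines them by Proposition \ref{pr:box}.
Their irreducible components are labeled by highest weights $\kappa=(\kappa_1\ge\dots\ge\kappa_n)\in\Z^n$.
So $\kappa$ is a conserved observable of the box. Put
\[
|\kappa^\pm|=\sum_s(\pm\kappa_s)_+,\qquad \kappa(S)=\sum_{s\in S}\kappa_s .
\]

\begin{lemma}\label{le:hw}
If $\psi$ is a highest weight vector of weight $\kappa$, then
$\tau_{S'S}\,\psi=\delta_{S'S}\,q^{\kappa(S)}\psi$.
\end{lemma}

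\begin{proof}
Fix $s\in S$. Put $A'=\ell+n+[m]$, $A=(\ell+S')\cup A'$, $B=[m]\cup(m+(S\setminus s))$ and $B'=[m]\cup\{m+s\}$.
Consider
\[
\sum_{a\in A}\sum_{b\in B'}\epsilon(A\setminus a;a)\,\epsilon(b;B'\setminus b)\;
\xi^{A\setminus a}_B\,g_{ab}\,\xi^{A'}_{B'\setminus b}.
\]
Summing first over $a$ by \eqref{lap1} leaves only $b=m+s$.
Summing first over $b$ by \eqref{lap2} leaves only $a\in\ell+S'$.
Comparing the two results gives
\begin{equation}\label{rec}
(-q)^{\#\{b\in S:\,b>s\}}\,\tau_{S'S}=\sum_{a\in S'}(-q)^{\#\{b\in S':\,b>a\}}\,
\tau_{S'\setminus a,\,S\setminus s}\;\tau_{as}.
\end{equation}
Take $S'=\{a,b\}$ and $S=\{b,c\}$ with $a<b<c$.
The operator $\tau_{bb}$ commutes with $\tau_{ac}$, which does not change $w_b$.
The two choices of $s$ in \eqref{rec} then give
\[
\tau_{ab}\tau_{bc}-\tau_{bc}\tau_{ab}=(q-q^{-1})\,\tau_{bb}\tau_{ac}.
\]
Since the $\tau_{s,s+1}$ kill $\psi$, so do all $\tau_{ac}$ with $a\ne c$.
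The lemma now follows from \eqref{rec} by induction on the size of $S$.
\end{proof}

\section{Reduction of the collision to a highest weight}\label{sec:key}

After the box, $N_1$ and $\kappa$ commute and can be measured together.
The distribution of $\kappa$ is the one in the incoming state.

\begin{theorem}\label{th:key}
Let $\ell,m,n\ge1$ and $0<q<1$. For every incoming state on $\mathcal H_0$, the random variable
$D=N_1'-|\kappa^+|$ satisfies
\[
D\ge0,\qquad \E\,q^{-2D}\le\frac{n+1}{(q^2;q^2)_\infty}.
\]
In particular $\Prob(D\ge t)\le(n+1)q^{2t}/(q^2;q^2)_\infty$ and $\E D=O(\log(n+1))$, uniformly in $\ell$, $m$ and the state.
\end{theorem}

\begin{proof}
On the subspace $N_1=d$, the positive entries of any weight add up to at most $d$.
This applies to the highest weights, so $D\ge0$.

\smallskip
$\bullet$ {\it Reduction to highest weight vectors}.
Let $P_0$ be the projection onto $\mathcal H_0$. The positive operator
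$P_0\R_\square^{-1}q^{-2D}\R_\square P_0$ commutes with $N_1$, $N_3$ and the incoming action of $U_q(gl_n)$.
Each of its eigenspaces therefore contains a highest weight vector with definite $N_1$ and $N_3$.
It is enough to bound $\E q^{-2D}$ in such a unit vector $\psi\in\mathcal H_0$.

Let $\kappa$ be the weight of $\psi$, and let $N_1,N_3$ denote its eigenvalues.
We have $N_1'=N_1-N_2'$ and $|\kappa^+|-|\kappa^-|=N_1-N_3$.
Thus $D=N_3-|\kappa^-|-N_2'$, and we must show
\begin{equation}\label{goal}
\E\,q^{2N_2'}\le q^{2N_3-2|\kappa^-|}\,\frac{n+1}{(q^2;q^2)_\infty}.
\end{equation}

\smallskip
$\bullet$ {\it The probe}.
By \eqref{probe}, the left side of \eqref{goal} is $\sum_A\|\xi^A_{[m]}(\gin)\psi\|^2$.
The sets that occur are
\[
A=(\ell+S)\cup\bigl(\ell+n+([m]\setminus Y)\bigr),\qquad S\subset[n],\quad Y\subset[m],\quad \#S=\#Y=r.
\]
The block $g_2$ acts on vacuum spaces, and its $i$-strands enter empty.
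A fermion could pass to an $i$-strand there only with amplitude $\ba^-$, which kills the vacuum.
So every fermion crosses $g_2$ along its strand, with amplitude $1$.

Write $T_{SS_1}=\xi^{\ell+S}_{S_1}(g_1)$, and let $\eta^A_B=\xi^A_B(g_3)$.
These two families of operators act on different spaces and commute. We obtain
\begin{align}
\xi^A_{[m]}(\gin)\,\psi&=\sum_{S_1\subset[n]}T_{SS_1}\,\eta^{S_1\cup(n+([m]\setminus Y))}_{[m]}\,\psi,\label{amp}\\
q^{N_3}\tau_{SS_0}&=\sum_{S_1\subset[n]}T_{SS_1}\,\eta^{S_1\cup(n+[m])}_{[m]\cup(m+S_0)}.\label{amp2}
\end{align}

\smallskip
$\bullet$ {\it Inversion of the Laplace expansion}.
For a set $S$ of $r$ positive integers put $d(S)=\|S\|-r(r+1)/2$. Also put
\[
e(Y,S)=\|n+Y\|-\|m+S\|=r(n-m)+d(Y)-d(S).
\]
Apply \eqref{lap1} to $g_3$, with row set $U=S_1\cup(n+[m])$, with $B_2=[m]$,
and with $B_1\subset[m+n]$ an arbitrary set of size $r$.
Multiply on the left by $q^{2\|n+Y\|-2\|B_1\|}(\eta^{n+Y}_{B_1})^*$ and sum over $B_1$.

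By \eqref{or2}, only $A_1=n+Y$ survives on the right of \eqref{lap1}.
Its coefficient is $\epsilon(n+Y;U\setminus(n+Y))=(-q)^{r^2+d(Y)}$.
On the left, $\epsilon(B_1;[m])$ vanishes unless $B_1=m+S_0$ with $S_0\subset[n]$, and then it equals $(-q)^{rm}$. Hence
\[
\eta^{S_1\cup(n+([m]\setminus Y))}_{[m]}
=(-q)^{rm-r^2-d(Y)}\sum_{S_0}q^{2e(Y,S_0)}\,(\eta^{n+Y}_{m+S_0})^*\;\eta^{S_1\cup(n+[m])}_{[m]\cup(m+S_0)} .
\]
Insert this in \eqref{amp} and use \eqref{amp2}. By Lemma \ref{le:hw} only $S_0=S$ contributes:
\[
\xi^A_{[m]}(\gin)\,\psi=\pm\,q^{rm-r^2-d(Y)+2e(Y,S)+N_3+\kappa(S)}\,(\eta^{n+Y}_{m+S})^*\psi .
\]

\smallskip
$\bullet$ {\it Summation}.
Since $rm-r^2-d(Y)+e(Y,S)=r(n-r)-d(S)$, we get
\[
\|\xi^A_{[m]}(\gin)\psi\|^2=q^{2N_3+2\kappa(S)}\;q^{2r(n-r)-2d(S)}\;q^{2e(Y,S)}\|(\eta^{n+Y}_{m+S})^*\psi\|^2 .
\]
The sum of $q^{2e(Y,S)}\|(\eta^{n+Y}_{m+S})^*\psi\|^2$ over $Y$ is at most $1$.
Indeed, it is part of the sum \eqref{or3} with $B=B'=m+S$, whose terms are nonnegative.
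Next, $\kappa(S)\ge-|\kappa^-|$.
Finally, the sum of $q^{2r(n-r)-2d(S)}$ over the $r$-subsets of $[n]$ is a Gaussian binomial coefficient in $q^2$,
and is at most $1/(q^2;q^2)_\infty$.
Summing over $r=0,\dots,n$ proves \eqref{goal}.
The last assertions follow from the inequalities of Markov and Jensen.
\end{proof}

\begin{example}\label{ex}
Take $\ell=m=1$ and $n=2$. Let $e_k$ be the state with one particle of type 1 and one of type 3, both in the plane $k$.
From \eqref{map},
\begin{align*}
\R|1,0,1\rangle&=q|1,0,1\rangle+\sqrt{1-q^2}\,|0,1,0\rangle,\\
\R|0,1,0\rangle&=\sqrt{1-q^2}\,|1,0,1\rangle-q|0,1,0\rangle .
\end{align*}
The amplitudes for a particle of type 2 to leave the box are $-q\sqrt{1-q^2}$ for $e_1$ and $\sqrt{1-q^2}$ for $e_2$.
The vector $e_1+qe_2$ has $\kappa=(1,-1)$. Its two amplitudes cancel, so $N_1'=1=|\kappa^+|$.
The vector $qe_1-e_2$ has $\kappa=(0,0)$. It gives $N_1'=0$ with probability $1-q^4$ and $N'_1=1$ otherwise.
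\end{example}

\section{Special states in Fock space}\label{sec:states}

Theorem \ref{th:key} leaves a static problem, which is to find the distribution of $\kappa$.
We solve it for two kinds of beams. Let $s_\kappa$ be the rational Schur function.

\begin{proposition}\label{pr:th}
Let the line $(i,k)$ of type 1 be thermal with fugacity $x_i$, and the line $(j,k)$ of type 3 thermal with fugacity $y_j$. Put
\[
f(z)=\prod_{i=1}^\ell\frac{1-x_i}{1-x_iz}\prod_{j=1}^m\frac{1-y_j}{1-y_j/z}=\sum_{r\in\Z}\hat f_r\,z^r\qquad(|z|=1).
\]
Then $\Prob(\kappa)=s_\kappa(1,\dots,1)\det\bigl(\hat f_{\kappa_a-a+b}\bigr)_{a,b=1}^n$.
\end{proposition}

\begin{proof}
The density matrix is a function of the particle numbers on the individual $i$-strands and $j$-strands.
So it commutes with $U_q(gl_n)$, and
\[
\sum_\kappa\Prob(\kappa)\frac{s_\kappa(z_1,\dots,z_n)}{s_\kappa(1,\dots,1)}
=\E\prod_sz_s^{w_s}=\prod_sf(z_s).
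\]
Multiply by the Vandermonde determinant and compare coefficients.
\end{proof}

The second kind is a pure state built from the boundary vector of \cite{KS},
\[
|\chi_2(c)\rangle=\frac{1}{(c(\ba^+)^2;q^4)_\infty}|0\rangle,\qquad(\ba^--c\,\ba^+)|\chi_2(c)\rangle=0 .
\]

\begin{proposition}\label{pr:chi}
Let $0<x,y<1$. Put all lines of type 1 in the state $\chi_2(\sqrt x)$ and all lines of type 3 in the state $\chi_2(\sqrt y)$, normalized.
Then $\kappa=2\nu$ with $\nu\in\Z^n$, and $\Prob(\kappa=2\nu)=c_\nu P_\nu(1,\dots,1;q^4,q^2)$.
Here $P_\nu$ is the Macdonald polynomial, and $c_\nu$ is defined by
\[
\sum_\nu c_\nu P_\nu(z;q^4,q^2)=\prod_{s=1}^n\frac{\tilde f(z_s)}{\tilde f(1)},\qquad
\tilde f(z)=\frac{(q^2xz;q^4)^\ell_\infty\,(q^2y/z;q^4)^m_\infty}{(xz;q^4)^\ell_\infty\,(y/z;q^4)^m_\infty}.
\]
\end{proposition}

\begin{proof}
By \eqref{one} and the relation for $\chi_2$, the state of each $i$-strand or $j$-strand is killed by all $E_s-F_s$.
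By \eqref{cop}, so is the whole state.
We use Noumi's theorem on the quantum symmetric space $GL(n)/SO(n)$ \cite{N}.
An irreducible module of highest weight $\kappa$ contains at most one such vector $v$ up to scale, and the weights of $v$ are
congruent to $\kappa$ modulo 2. For $\kappa=2\nu$, the function $\langle v,\prod_sz_s^{w_s/2}v\rangle$ is proportional to
$P_\nu(b_1z_1,\dots,b_nz_n;q^4,q^2)$.
The constants $b_s$ depend on the normalization of the generators but not on $\nu$.

In our state all weights are even, and the $q$-binomial theorem gives
$\E\prod_sz_s^{w_s/2}=\prod_s\tilde f(z_s)/\tilde f(1)$.
For a single $i$-strand, the part of degree one in $z$ is symmetric, so the $b_s$ are all equal.
Expanding in the $P_\nu$ gives the claim.
\end{proof}

From now on the beams are thermal, with $x_i=x$ and $y_j=y$ in $(0,1)$.
The measure of Proposition \ref{pr:th} then comes from an extreme character of $U(\infty)$.
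We quote two results about the points $l_s=\kappa_s-s$.

First, by \cite[Theorem 3.2 and the remarks after it]{BK}, they form a determinantal process with kernel
\begin{equation}\label{ker}
K(l,l')=\frac1{(2\pi\mathrm i)^2}\oint\!\!\oint\frac{\Xi(\zeta)\,\zeta^l}{\Xi(\omega)\,\omega^{l'+1}}\frac{d\zeta\,d\omega}{\zeta-\omega},
\quad\Xi(\zeta)=\frac{(1-\zeta)^n}{(1-x/\zeta)^\ell(1-y\zeta)^m}.
\end{equation}
Here $\zeta$ runs over a circle about $0$ with radius in $(x,1)$, and $\omega$ over a small circle about $1$.

Second, let $T\to\infty$ with $(\ell,m,n)/T\to(\alpha,\beta,\gamma)\in(0,\infty)^3$, and set
\begin{equation}\label{u}
u(z)=\alpha\,\frac{xz}{1-xz}-\beta\,\frac{y}{z-y}+\gamma\,\frac1{z-1}.
\end{equation}
By \cite[Theorem 1.2]{BBO} and \cite[Theorem 5.1]{BG}, the measure $T^{-1}\sum_s\delta_{l_s/T}$ converges in probability,
weakly and in the sense of moments, to a deterministic measure $\mu$.
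This measure has mass $\gamma$, compact support and density at most $1$. It is characterized by the fact that
\begin{equation}\label{zv}
z(v)=\exp\int\frac{\mu(dt)}{v-t}
\end{equation}
is the solution of $u(z)=v$ which tends to $1$ as $v\to\infty$.

\section{Main theorem}\label{sec:main}

Define
\begin{align}
W(\alpha,\beta,\gamma)&=\max_{v\le0}\Bigl(\int(t-v)_+\,\mu(dt)-\frac{v^2}2\Bigr),\label{W}\\
\beta_*(\alpha,\gamma)&=\min_{1<z<1/x}\frac{z-y}{y}\Bigl(\frac{\alpha xz}{1-xz}+\frac\gamma{z-1}\Bigr).\label{front}
\end{align}
We will see that the minimum is attained at a single point $z_c$.
Call $(\alpha,\beta,\gamma)$ \emph{liquid} if, at a maximizer $v$ in \eqref{W}, the cubic equation $u(z)=v$
has a root $z$ with $\im z>0$.
Let $\phi_0,\dots,\phi_4$ be the angles that the intervals
\[
(-\infty,0),\quad(0,y),\quad(y,1),\quad(1,1/x),\quad(1/x,\infty)
\]
subtend at this $z$. Their sum is $\pi$. Put
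\[
\bar\rho_1=\frac x{1-x},\qquad\bar\rho_2=\frac{xy}{1-xy},\qquad\bar\rho_3=\frac y{1-y}.
\]
Let $\mathfrak a_1>\mathfrak a_2>\cdots$ be the Airy point process.
The distribution function of $\mathfrak a_1$ is the GUE Tracy--Widom function $F_2$ \cite{TW}.

\begin{theorem}\label{th:main}
Let $0<q<1$, and let the beams be thermal with fugacities $x,y\in(0,1)$.
\begin{enumerate}
\item[(i)] If $(\ell,m,n)/T\to(\alpha,\beta,\gamma)$, then $N_1'/T^2\to W(\alpha,\beta,\gamma)$ in probability and in mean.
We have $W=0$ if and only if $\beta\ge\beta_*(\alpha,\gamma)$.

\item[(ii)] The mean occupation numbers of the three types at $T(\alpha,\beta,\gamma)$ converge,
as distributions on the open octant, to
\[
\rho_1=\partial_\alpha\partial_\gamma W,\qquad\rho_2=-\partial_\alpha\partial_\beta W,\qquad
\rho_3=\bar\rho_3+\partial_\beta\partial_\gamma W.
\]
The liquid points form an open set, on which $W$ is analytic and
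\begin{equation}\label{dens}
\begin{aligned}
\pi\rho_1&=\bar\rho_1(\pi-\phi_3)+\frac{\phi_4(\phi_1+\phi_2)}{\pi-\phi_0},\\
\pi\rho_2&=\bar\rho_2(\phi_0+\phi_1+\phi_4)+\frac{\phi_1\phi_4}{\pi-\phi_0},\\
\pi\rho_3&=\bar\rho_3(\pi-\phi_2)+\frac{\phi_1(\phi_3+\phi_4)}{\pi-\phi_0}.
\end{aligned}
\end{equation}
There $z$ and the real number $v$ satisfy
\begin{equation}\label{slope}
u(z)=v,\qquad\alpha\phi_4-\beta\phi_1+\gamma(\phi_1+\phi_2)+v(\pi-\phi_0)=0 .
\end{equation}

\item[(iii)] If $\beta<\beta_*(\alpha,\gamma)$ is close enough to $\beta_*(\alpha,\gamma)$, the point is liquid and
$\rho_2(1+\rho_1+\rho_3)<\rho_1\rho_3$. So the equation of state \eqref{eos} fails.

\item[(iv)] Let $\beta=\beta_*(\alpha,\gamma)$, $\sigma=(z_c^2u''(z_c)/2)^{1/3}$ and $\delta\in\mathbb R$. Take
\begin{equation}\label{scale}
\ell=\Bigl\lfloor\alpha T+\delta\,\frac{1-xz_c}{xz_c}\,\sigma T^{1/3}\Bigr\rfloor,\qquad
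m=\lfloor\beta T\rfloor,\qquad n=\lfloor\gamma T\rfloor .
\end{equation}
Then $N_1'/(\sigma T^{1/3})$ converges in distribution to $\sum_{s\ge1}(\mathfrak a_s+\delta)_+$, and
\[
\lim_{T\to\infty}\Prob\bigl(N_1'\le(\log T)^2\bigr)=F_2(-\delta).
\]
\end{enumerate}
None of the limits depends on $q$.
\end{theorem}

\begin{remark}
The densities are homogeneous of degree zero, and the time is $T(\alpha+\beta+\gamma)$.
They therefore describe a self-similar pattern in an expanding triangle.
As $z$ approaches the real axis away from $0,y,1,1/x$, the formulas \eqref{dens} tend to one of three Gibbs values.
For $z\in(1,1/x)$ the value is $(0,0,\bar\rho_3)$, where the first beam has been absorbed.
For $z\in(y,1)$ it is $(\bar\rho_1,0,0)$, where the second beam has been absorbed.
For $z\notin[y,1/x]$ it is $(\bar\rho_1,\bar\rho_2,\bar\rho_3)$, the equilibrium of the two beams with their product.
By (iii), the passage between these states is not described by the Euler equations for the two
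conserved particle numbers.
\end{remark}

\begin{proof}
By Theorem \ref{th:key}, $N_1'-|\kappa^+|$ is nonnegative and has mean $O(\log T)$. So we study $|\kappa^+|$.

\smallskip
$\bullet$ {\it The measure $\mu$}.
Let $\im v<0$. The rational function $u$ has degree 3 and is real on the real axis.
Hence the number of solutions of $u(z)=v$ with $\im z>0$ does not depend on $v$.
For large $v$ the solutions lie near the poles $y,1,1/x$, and only the residue at $1$ is positive.
So this number is one.
Since $\mu$ has density at most $1$, the logarithm of \eqref{zv} has imaginary part in $(0,\pi)$.
Thus $z(v)$ is that solution.
It follows that if $u(z)=v$ has a root with $\im z>0$ for a real $v$, then this root is $z(v-\mathrm i0)$.
The density of $\mu$ at $v$ is then $\phi_0/\pi\in(0,1)$.

The function $u$ tends to $+\infty$ at both ends of $(1,1/x)$.
As it has degree 3, it has exactly one critical point there, a minimum with $u''>0$.
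Call the minimal value $v_+$.
For $v>v_+$, $z(v)$ lies between $1$ and the critical point, so the density vanishes.
For $v$ slightly below $v_+$, two nonreal roots appear near the critical point.
So $v_+$ is the right end of the support of $\mu$.
By \eqref{front}, $v_+\le0$ exactly when $\beta\ge\beta_*$.
For $\beta=\beta_*$ the critical point is $z_c$, and $u(z_c)=u'(z_c)=0$.

\smallskip
$\bullet$ {\it Proof of} (i).
We have
\[
|\kappa^+|=\max_{0\le t\le n}\Bigl(\sum_{s=1}^n(l_s+t+1)_+-\frac{t(t+1)}2\Bigr),
\]
the maximum being over integers.
Indeed $(\kappa_s+t+1-s)_+\le(\kappa_s)_++(t+1-s)_+$, with equality for all $s$ when $t$ is the number of positive entries.
Set
\[
\Phi(v)=\int(t-v)_+\,\mu(dt).
\]
The function $\Phi(v)-v^2/2$ is concave, and it is increasing for $v<-\gamma$.
The convergence to $\mu$ therefore gives $|\kappa^+|/T^2\to W$ in probability.
The sum $N_1'+N_2'$ is distributed as a sum of $\ell n$ independent geometric variables.
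So $N_1'/T^2$ is uniformly integrable, and the convergence holds in mean.

If $v_+>0$, then $W\ge\Phi(0)>0$.
If $v_+\le0$, then $\Phi(v)\le v^2/2$ for $v\le0$, because the density is at most $1$. Hence $W=0$.

\smallskip
$\bullet$ {\it Proof of} (ii).
The conservation laws give $\E N_2'=\bar\rho_1\ell n-\E N_1'$ and $\E N_3'=\bar\rho_3mn-\E N_2'$.
The mean occupation numbers just after the vertex $(\ell,m,n)$ are
$\nabla_\ell\nabla_n\E N_1'$, $\nabla_\ell\nabla_m\E N_2'$ and $\nabla_m\nabla_n\E N_3'$, where $\nabla$ is the backward difference.
Summation by parts, (i) and the bound $\E N_1'\le\bar\rho_1\ell n$ prove the convergence.

To compute the derivatives, introduce
\[
f_\alpha=-\log(1-xz),\qquad f_\beta=-\log(1-y/z),\qquad f_\gamma=\log(1-1/z).
\]
Then $\partial_au=zf_a'$ for $a\in\{\alpha,\beta,\gamma\}$.
Let $f_{ab}$ be a primitive of $zf_a'f_b'$.
All these functions are taken real on $(1,1/x)$ and continued to the upper half plane.
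For $\im v<0$ put
\[
\Psi(v)=\int(v-t)\bigl(\log(v-t)-1\bigr)\mu(dt),
\]
so that $\Psi''=\log z(v)$ and $\im\Psi(v-\mathrm i0)=\pi\Phi(v)$.
Differentiating $u(z(v))=v$ gives
\[
\partial_a\log z=-\partial_vf_a(z),\qquad\partial_bf_a(z)=-\partial_vf_{ab}(z).
\]
Hence $\partial_a\Psi'+f_a(z)$ is constant in $v$, and $\partial_a\partial_b\Psi-f_{ab}(z)$ is affine in $v$.
Both are real, as one sees at large real $v$.

Near a real $v$ with a nonreal root, $z$ is analytic in $(v,\alpha,\beta,\gamma)$. Taking imaginary parts there,
\begin{equation}\label{Phi}
\pi\,\partial_v^2\Phi=\phi_0,\qquad\pi\,\partial_a\partial_v\Phi=-\im f_a,\qquad\pi\,\partial_a\partial_b\Phi=\im f_{ab}.
\end{equation}
At a liquid point the maximizer is negative, since $\partial_v\Phi<0$ there.
It is nondegenerate, since $\phi_0<\pi$.
By the implicit function theorem the liquid set is open, $W$ is analytic on it, and
\[
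\pi\,\partial_a\partial_bW=\im f_{ab}+\frac{\im f_a\,\im f_b}{\pi-\phi_0}.
\]
Now $\im f_\alpha=\phi_4$, $\im f_\beta=-\phi_1$ and $\im f_\gamma=\phi_1+\phi_2$. Partial fractions give
\begin{gather*}
f_{\alpha\gamma}=\bar\rho_1\log\frac{z-1}{1-xz},\qquad f_{\alpha\beta}=-\bar\rho_2\log\frac{z-y}{1-xz},\\
f_{\beta\gamma}=\log\frac{z-y}z-\bar\rho_3\log\frac{z-1}{z-y}.
\end{gather*}
Their imaginary parts are $\bar\rho_1(\pi-\phi_3)$, $-\bar\rho_2(\phi_0+\phi_1+\phi_4)$ and $\phi_1-\bar\rho_3\phi_2$.
This proves \eqref{dens}.

The function $\partial_v\Phi$ is homogeneous of degree one in $(v,\alpha,\beta,\gamma)$.
Euler's relation and \eqref{Phi} turn the condition $\partial_v\Phi=v$ into \eqref{slope}.

\smallskip
$\bullet$ {\it Proof of} (iii).
Let $\beta$ increase to $\beta_*$, so that $v_+$ decreases to $0$.
For $v\in[-v_+,v_+)$ the equation $u(z)=v$ has nonreal roots which tend to $z_c$.
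So the density of $\mu$ on this interval tends to $0$ uniformly.
The derivative of $\Phi(v)-v^2/2$ is $-\mu((v,\infty))-v$.
It is negative at $v=0$, and eventually positive at $v=-v_+$.
Hence the point is liquid, and $z\to z_c$.

The angles $\phi_0,\phi_1,\phi_2,\phi_4$ are then of exact order $\im z$.
By \eqref{dens}, $\rho_1\to0$, $\rho_3\to\bar\rho_3$ and
\[
\limsup\frac{\rho_2}{\rho_1}\le\frac{\bar\rho_2}{\bar\rho_1}=\frac{y(1-x)}{1-xy}<y=\lim\frac{\rho_3}{1+\rho_1+\rho_3}.
\]

\smallskip
$\bullet$ {\it Proof of} (iv).
By Proposition \ref{pr:airy}, for each fixed $r$ the vector $(\kappa_1,\dots,\kappa_r)/(\sigma T^{1/3})$
converges in distribution to $(\mathfrak a_1+\delta,\dots,\mathfrak a_r+\delta)$.
On the event $\kappa_r\le0$, only the first $r$ entries contribute to $|\kappa^+|$.
The limiting probability of that event tends to $1$ as $r\to\infty$.
This proves the first assertion.

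For the second, suppose first that $\kappa_1\le0$. Then $N_1'=D$, and $\Prob(D>(\log T)^2)\to0$.
If instead $\kappa_1>(\log T)^2$, then $N_1'>(\log T)^2$.
The remaining event has probability tending to $0$, because $F_2$ is continuous.
Since $\Prob(\kappa_1\le0)\to F_2(-\delta)$, the proof is complete.
\end{proof}

\appendix
\section{The largest entries of $\kappa$}\label{sec:app}

\begin{proposition}\label{pr:airy}
Under the scaling \eqref{scale}, any fixed number of the largest points $l_s/(\sigma T^{1/3})$
converge jointly in distribution to the corresponding points $\mathfrak a_s+\delta$.
\end{proposition}

\begin{proof}
Put $\zeta_c=1/z_c\in(x,1)$ and
\[
\mathcal S(\zeta)=-\alpha\log(1-x/\zeta)-\beta\log(1-y\zeta)+\gamma\log(1-\zeta).
\]
Since $u(z_c)=u'(z_c)=0$, we have $\mathcal S(\zeta_ce^{-t})-\mathcal S(\zeta_c)=\sigma^3t^3/3+O(t^4)$.
We use two circles through $\zeta_c$. On each we write $c=1-\cos\theta\in[0,2]$, where $\theta$ is the angle measured from $\zeta_c$.
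The derivative of $\re\mathcal S$ in $c$ vanishes at $c=0$, because $\zeta_c$ is a double critical point.

On the circle with center $x$,
\[
2\frac{d}{dc}\re\mathcal S=\frac\gamma{c+c_1}-\frac\beta{c+c_2}-\frac\alpha{c_3-c},
\]
where
\[
c_1=\frac{(1-\zeta_c)^2}{2(\zeta_c-x)(1-x)}<c_2=\frac{(y^{-1}-\zeta_c)^2}{2(\zeta_c-x)(y^{-1}-x)},\qquad
c_3=\frac{\zeta_c^2}{2x(\zeta_c-x)}\ge2 .
\]
After multiplication by $c+c_1$ this expression is strictly decreasing. So $\re\mathcal S$ decreases strictly away from $\zeta_c$.

On the circle with center $1$,
\[
2\frac{d}{dc}\re\mathcal S=\frac\alpha{c+c_4}-\frac\alpha{c+c_5}+\frac\beta{c_6-c},
\]
where
\[
c_5=\frac{(\zeta_c-x)^2}{2(1-\zeta_c)(1-x)}<c_4=\frac{\zeta_c^2}{2(1-\zeta_c)},\qquad
c_6=\frac{(y^{-1}-\zeta_c)^2}{2(1-\zeta_c)(y^{-1}-1)}\ge2 .
\]
After multiplication by $c+c_5$ this expression is strictly increasing. So $\re\mathcal S$ increases strictly away from $\zeta_c$.

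For $l\ge-\ell$ the integrand of \eqref{ker} has no pole at $\zeta=0$.
We may therefore move $\zeta$ to the first circle and $\omega$ to the second.
In a small fixed neighborhood of $\zeta_c$, replace the arcs by wedges.
The wedge for $\zeta$ has vertex $\zeta_c-T^{-1/3}$ and directions $e^{\pm2\pi\mathrm i/3}$.
The wedge for $\omega$ has vertex $\zeta_c+T^{-1/3}$ and directions $e^{\pm\pi\mathrm i/3}$.
Join the wedges to the circles inside the regions where $\re\mathcal S-\re\mathcal S(\zeta_c)$ is negative and positive, respectively.
On the resulting contours,
\begin{equation}\label{mod}
|\zeta|\le\zeta_ce^{-bT^{-1/3}},\qquad|\omega|\ge\zeta_ce^{bT^{-1/3}}
\end{equation}
for some $b>0$.

Let $l=\sigma T^{1/3}X$ and $l'=\sigma T^{1/3}X'$, with $X,X'$ bounded below.
The parts of the contours away from $\zeta_c$ gain a factor $e^{-b'T}$ with $b'>0$.
This absorbs the corrections of order $T^{1/3}$ in the exponents.
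On the wedges put $\zeta=\zeta_ce^{-Z/(\sigma T^{1/3})}$ and $\omega=\zeta_ce^{-Z'/(\sigma T^{1/3})}$.
Taylor expansion and dominated convergence give, locally uniformly in $X,X'$,
\[
\sigma T^{1/3}\zeta_c^{\,l'-l}K(l,l')\longrightarrow
\frac1{(2\pi\mathrm i)^2}\iint\frac{e^{Z^3/3-(X-\delta)Z}}{e^{Z'^3/3-(X'-\delta)Z'}}\frac{dZ\,dZ'}{Z-Z'} .
\]
Here $Z$ runs from $e^{-\pi\mathrm i/3}\infty$ to $e^{\pi\mathrm i/3}\infty$, and $Z'$ runs to its left from
$e^{-2\pi\mathrm i/3}\infty$ to $e^{2\pi\mathrm i/3}\infty$.
The limit is the Airy kernel at $(X-\delta,X'-\delta)$.

By \eqref{mod}, the left side is also bounded by $Ce^{-b''(X+X')}$ for some $b''>0$, uniformly in $T$.
By Hadamard's inequality we can pass to the limit in the Fredholm series for the numbers of points in half lines.
This gives the joint convergence of the largest points.
\end{proof}

\end{document}
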